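# The shape of the condensate in the Backgammon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which condensates can occur in the balls-in-boxes model when the weights are fixed but not smooth. Along the full sequence of system sizes, the only possible limit is one box holding the whole excess. Once a set of sizes of density zero is discarded, every law for sharing the excess between boxes occurs, even for weights with the same tail as $q^{-\beta}$. We also find the critical exponent for the correction to the tail beyond which the single box is restored at almost all sizes.

## Introduction

The balls-in-boxes model was proposed by Bialas, Burda and Johnston [1] to explain the singular vertices seen in branched polymers and simplicial gravity. It also describes the stationary zero-range process [2] and the degrees of simply generated trees [3]. Its central feature is that the free energy stops changing at a critical density $\rho_c$. It was argued in [1] that the surplus balls then gather in a single box.

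The statement about the free energy holds for general weights [3]. The single box has been established for weights with a regular pointwise decay: power laws [4–6], regularly varying weights [7,8] and stretched exponentials [9]. Some assumption is needed, since Janson [3, Section 19.6] gave irregular weights for which the surplus is spread over several boxes along a subsequence of sizes. Kim [10] recently obtained an exact criterion, and further examples along subsequences, for log-convex weights with zero radius of convergence. Multiple condensates also arise when the weights depend on the size of the system [11,12].

To our knowledge two questions have remained open. Can anything other than a single box be the behaviour of fixed weights at typical sizes? And how accurately must the tail of the weights be known to exclude this?

In this paper we answer both. We first set up the model and state the results. We then construct weights with a condensate of any prescribed shape, and go on to calculate the accuracy of the tail which restores the single box. An appendix shows that the exceptional sizes in the construction cannot be removed.

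## The balls-in-boxes model

The partition function of $M$ balls in $N$ boxes is

$$Z(N,M)=\sum_{q_1,\dots,q_N\ge1}p(q_1)\cdots p(q_N)\,\delta_{q_1+\dots+q_N,M}.\tag{1}$$

We consider the case in which there is a transition: $F(z)=\sum_q p(q)z^q$ has radius of convergence one, $F(1)=1$ and $\rho_c=F'(1)<\infty$. We take $p(1)>0$, and assume that the numbers $q-1$ with $p(q)>0$ have greatest common divisor one.

Let $P$ denote the law of independent boxes with distribution $p$, and put $S_N=q_1+\dots+q_N$. Then $Z(N,M)=P(S_N=M)$, and the model is $P_{N,M}=P(\,\cdot\mid S_N=M)$. Throughout, $M/N\to\rho>\rho_c$ and

$$\delta=\rho-\rho_c,\qquad x=\lfloor M-\rho_cN\rfloor .$$

Order the occupation numbers as $q_{(1)}\ge q_{(2)}\ge\cdots$. The *shape* of the condensate is the sequence $(q_{(1)}/x,\,q_{(2)}/x,\dots)$, and convergence of shapes is coordinatewise.

By [3, Theorem 11.4], the fraction of boxes with $q$ balls tends to $p(q)$ in probability, for every $q$. Boxes of bounded size therefore account for $\rho_cN$ balls, and every limiting shape lies in the compact set

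$$\nabla=\Big\{s_1\ge s_2\ge\dots\ge0:\ \sum_i s_i\le1\Big\}.$$

We speak of a *single box* if the shape tends to $(1,0,0,\dots)$ in probability. For this it suffices that $P_{N,M}(q_{(1)}\le(1-\epsilon)x)\to0$ for every $\epsilon>0$.

A *ray* is a sequence $M=M_N$ with $|M_N-\rho N|\le b$ for some constant $b$. "At almost all sizes" means along a set of $N$ of natural density one. On a ray $x=\delta N+O(1)$, so a set of values of $x$ of density zero corresponds to a set of sizes of density zero.

For $\beta>2$ and $0<\gamma<1$ put

$$\alpha=\beta-1,\qquad \kappa=\max(1/\alpha,1/2),\qquad H(\gamma)=\sum_{i\ge1:\ \gamma^i>\kappa}(\alpha\gamma^i-1).$$

We prove the following three statements.

**(A)** *Let $\beta>2$ and let $\Pi$ be any probability law on $\nabla$. There are strictly positive weights with*

$$\sum_{k\ge q}p(k)\sim c\,q^{-\alpha},\tag{2}$$

*and a set $\mathcal E$ of integers of density zero, such that the shape converges in law to $\Pi$ whenever $M/N\to\rho>\rho_c$ with $x\notin\mathcal E$. In particular it does so at almost all sizes on every ray.*

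**(B)** *Consider weights which satisfy, for some $c>0$,*

$$\sum_{k\ge q}p(k)=c\,q^{-\alpha}\big(1+O(q^{\gamma-1})\big).\tag{3}$$

*If $H(\gamma)<\alpha-1$, there is a single box at almost all sizes on every ray. If $H(\gamma)>\alpha-1$, there are weights obeying (3) for which this fails on every ray. If $H(\gamma)<\alpha-2+\kappa$, in particular if $\gamma\le\kappa$, there is a single box along every sequence with $M/N\to\rho>\rho_c$.*

**(C)** *For arbitrary weights, every ray contains an infinite sequence of sizes along which there is a single box.*

Thus the set $\mathcal E$ in (A) cannot be finite unless $\Pi$ is the single box. Statements (A) and (C) together classify both kinds of thermodynamic limit.

Two standard estimates will be used repeatedly. Below, $c$ and $C$ denote positive constants which may change from line to line.

The first estimate controls the small boxes. Suppose that (2) holds and $K\ge N^v$ for a fixed $v>\kappa$. Let $R$ be the total content of those of the first $m\le N$ boxes which hold fewer than $K$ balls. For large $N$ and all $y>0$,

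$$P(|R-\rho_cm|>y)\le3e^{-y/K}.\tag{4}$$

To see this, choose $\max(1,1/v)<\sigma<\min(\alpha,2)$ and put $Y=q\,1_{q<K}$. Both $m\langle Y^2\rangle/K^2$ and $m(\rho_c-\langle Y\rangle)/K$ are at most $NK^{-\sigma}\langle q^\sigma\rangle$, which tends to zero. Now apply the exponential Chebyshev inequality with parameter $\pm1/K$, using $e^u\le1+u+u^2$ for $|u|\le1$.

The second estimate says that the sum rarely meets a ray. Take independent boxes with any law of mean at most $\rho'<\rho$. Let $U_N\subset\{S_N=M_N\}$ be events depending on the first $N$ boxes. Then

$$\sum_NP(U_N)\le C\,P\Big(\bigcup_NU_N\Big),\tag{5}$$

where $C$ depends only on $\rho,\rho'$ and $b$.

Indeed, put $\rho''=(\rho+\rho')/2$ and let $V_N$ be the event that $S_{N+n}-S_N<\rho''n$ for all $n\ge1$. It is independent of $U_N$. Doob's inequality for the reversed martingale $S_n/n$ gives $P(V_N)\ge1-\rho'/\rho''$. On $U_N\cap V_N$ the ray cannot be met more than $4b/(\rho-\rho')$ steps later. Hence only a bounded number of the events $U_N\cap V_N$ can occur together, and (5) follows.

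## Condensates of arbitrary shape

In this section we prove (A). The idea is to give weight to *teams* of occupation numbers. A complete team can absorb any excess in its range exactly, whereas any other small collection of large boxes leaves some digit of the excess unmatched. Dividing digits among summands is a classical device in additive number theory [13].

**The weights.** Write integers in the factorial system, $q=\sum_{j\ge1}d_j(q)\,j!$ with $0\le d_j\le j$. For $J\ge16$, cut the range $[(J+1)!,(J+2)!)$ into the intervals

$$I(J,t)=[\,tJ!,\ (t+1)J!\,),\qquad J+1\le t<(J+1)(J+2),$$

which we call the intervals of level $J$. Put

$$n_J=\lceil\log\log J\rceil,\qquad\omega_J=\sqrt{\log J},\qquad r_J=\lfloor\tfrac14\log_2J\rfloor,\qquad D_J=\lfloor\sqrt J\rfloor .$$

Then $n_J\ll\omega_J\ll r_J$. Fix a sequence $s^{(1)},s^{(2)},\dots$ in $\nabla$ whose empirical distribution tends to $\Pi$. Almost every independent sample from $\Pi$ will do.

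A team of level $J$ is a triple $g=(J,t,a)$, with $t$ as above and $1\le a\le J$. It has $n=n_J$ members $(g,i)$. We divide $t$ among them by setting

$$s_i'=s^{(a)}_i+\frac1n\Big(1-\sum_{l\le n}s^{(a)}_l\Big),\qquad t_i=1+\lfloor s_i'(t-n)\rfloor\quad(2\le i\le n),\qquad t_1=t-\sum_{i\ge2}t_i .$$

The $t_i$ are positive and

$$|t_i/t-s_i^{(a)}|\le1/n+n/J.\tag{6}$$

Each team also has a colouring $\chi_g$ of the positions $j\ge1$ with the colours $1,\dots,n$, to be chosen below. The member $(g,i)$ is the distribution of

$$t_iJ!+\sum_{j<J:\ \chi_g(j)=i}d_j\,j!,$$

where the $d_j$ are independent and uniform on $\{0,\dots,j\}$. Its values lie in $[J!,(J+2)!)$. The sum of the $n$ members of a team, drawn independently, is *exactly uniform* on $I(J,t)$.

The weights are the sum of three parts, divided by their total mass $\Lambda$:

1. *Atoms.* Start from $q^{-\beta}$, and move the mass of each interval $I(J,t)$ to its left end $tJ!$. This atom has level $J$.
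2. *Members.* Give each member of level $J$ the mass $\mu_J=(J!)^{-1-\omega_J/n_J}$.
3. *Background.* Add $e^{-q}$ at every $q$.

The intervals have relative length at most $1/J$. The total mass of the members of level $J$ decays faster than any power of $J!$. Hence (2) holds, $\rho_c$ is finite and the radius of convergence is one.

We regard each box as carrying a label, which records the atom, member or background from which it was drawn.

**The colourings.** Define the window $\mathcal W_J=\{j:\ J-D_J+3\le j<J\}$. Call a position $j$ *free* for a set of members if $\chi_g(j)\neq i$ for every $(g,i)$ in the set. We require the following for all large $J$.

> $(*)$ Every set of at most $r_J$ members, with levels between $J-D_J-1$ and $J+2$, which contains no complete team has more than $2r_J$ free positions in $\mathcal W_J$.

Choose all the colours independently and uniformly. Suppose that a set contains $k_g$ members of the team $g$, which is fewer than the size $n(g)$ of that team. A given position is then free with probability

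$$\prod_g\Big(1-\frac{k_g}{n(g)}\Big)\ge\prod_g\frac1{k_g+1}\ge2^{-r_J}\ge J^{-1/4},$$

independently of the other positions. The expected number of free positions in the window is thus at least $(1-o(1))J^{1/4}$. By the Chernoff bound, the set violates $(*)$ with probability at most $\exp(-J^{1/4}/10)$.

There are at most $J^4$ members at these levels, so there are $\exp(O(\log^2J))$ sets to consider. By the Borel–Cantelli lemma, $(*)$ holds almost surely for all large $J$. We fix such a choice of colourings.

**The exceptional set.** An integer $x\in[(J+1)!,(J+2)!)$ belongs to $\mathcal E$ if

$$d_j(x)\in\{0,1,\dots,r_J\}\cup\{j\}\quad\text{for some }j\in\mathcal W_J .$$

This condition depends only on $x$ modulo $J!$, and the period $J!$ is $o(x)$. It holds for a fraction at most $D_J(r_J+2)/(J-D_J)$ of the residues, which tends to zero. So $\mathcal E$ has density zero.

**The dominant configurations.** Let $x\notin\mathcal E$ lie in $I(J,t)$, and write $n,\omega,r,D$ for the values at $J$. Since $x$ is of order $N$, we have $\log N\sim J\log J$.

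Call a box *large* if it holds at least $K=(J-D)!$ balls. Then $K=N^{1-o(1)}$, and a given box is large with probability $\pi=N^{-\alpha+o(1)}$. When $S_N=M$, every large atom or member has a level $J'$ between $J-D-1$ and $J+2$.

For these levels $|\log(N/J'!)|=O(D\log J)$ and $\omega_{J'}-\omega\to0$. As $\omega D\log J=o(\log N)$, we obtain uniformly

$$\frac{(N\mu_{J'}/\Lambda)^{n_{J'}}}{J'!}=N^{-\omega-1+o(1)}.\tag{7}$$

Let $R$ be the content of the boxes which are not large. If $S_N=M$ and $|R-\rho_cN|\le J^2K$, the total content $\Sigma$ of the large boxes satisfies

$$|\Sigma-x|\le J^2K+1\le j!\qquad\text{for all }j\in\mathcal W_J.\tag{8}$$

Since $x\notin\mathcal E$, the digit $d_{J-1}(x)$ is neither $0$ nor $J-1$. So (8) places $\Sigma$ in the same interval $I(J,t)$ as $x$.

Let $G_a$ be the event that $S_N=M$, that $|R-\rho_cN|\le J^2K$, and that the large boxes are exactly the members of $(J,t,a)$, each occurring once. The sum of a team is uniform, so

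$$P(G_a)=N(N-1)\cdots(N-n+1)\,\frac{(\mu_J/\Lambda)^n}{J!}\,Q=N^{-\omega-1+o(1)}.\tag{9}$$

Here $Q$ is the probability that none of $N-n$ boxes is large and that their content is within $J^2K$ of $\rho_cN$. It tends to one by (4) and $N\pi\to0$. Notice that (9) does not depend on $a$.

**The remaining configurations.** Any other configuration with $S_N=M$ falls into one of four classes.

1. *A large box comes from the background, or $|R-\rho_cN|>J^2K$.* By (4) this has probability at most $CNe^{-K}+3e^{-J^2}$, which is $o(N^{-\omega-2})$.

2. *There are more than $r$ large boxes.* This has probability at most $(N\pi)^{r+1}$. This is again $o(N^{-\omega-2})$, because $r/\omega\to\infty$.

3. *The large boxes include a complete team and at least one further box.* Given all the boxes outside a team of level $J'$, its sum takes the required value with probability at most $1/J'!$. We sum over the at most $J^4$ teams and over the positions of the boxes. By (7), the probability is at most $N^{-\omega-1+o(1)}N\pi$. This is smaller than (9) by a factor $N^{1-\alpha+o(1)}$.

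4. *Neither 1 nor 2 occurs, and the large boxes contain no complete team.* We show that this is impossible.

   An atom or member of level $J'$ can have non-zero digits only at the positions $J'$ and $J'+1$ and, for a member, at positions of its own colour. By $(*)$ there is therefore a position $j\in\mathcal W_J$ at which all the large boxes have digit zero.

   Each large box is then less than $j!$ modulo $(j+1)!$, so $\Sigma$ is less than $r\,j!$ modulo $(j+1)!$. By (8), $d_j(x)\in\{0,\dots,r\}\cup\{j\}$. This contradicts $x\notin\mathcal E$.

It follows that under $P_{N,M}$, with probability tending to one, exactly one of the events $G_a$ occurs. Conditionally on this, $a$ is uniform on $\{1,\dots,J\}$.

On $G_a$ the member $i$ holds $t_iJ!+O(J!)$ balls, while $x=tJ!+O(J!)$. Every other box holds fewer than $K=o(x)$ balls. By (6), and since $s_i^{(a)}\le1/n$ for $i>n$, the shape differs from $s^{(a)}$ by $o(1)$ in every coordinate, uniformly in $a$. The law of $s^{(a)}$ tends to $\Pi$, which proves (A).

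## Critical exponent for the tail

We now prove (B). Under (3), one box can match the excess to within $N^\gamma$, a second box can match the remainder to within $N^{\gamma^2}$, and so on. This continues until the fluctuations of the bulk, of order about $N^\kappa$, take over. The correcting boxes cost a factor $N^{-H(\gamma)}$, whereas a second macroscopic box costs $N^{-(\alpha-1)}$. The transition occurs when these costs are equal.

Let $k\ge1$ be the number of integers $i\ge0$ with $\gamma^i>\kappa$, and write $H=H(\gamma)$.

**A lower bound on the partition function.** Put $a_N=N^\kappa$, except that $a_N=\sqrt{N\log N}$ when $\alpha=2$. By (3), $(S_N-\rho_cN)/a_N$ converges to a stable law of index $\min(\alpha,2)>1$. Its density $f$ is bounded, continuous and positive on the whole line. Gnedenko's local limit theorem [14, Theorem 4.2.1] states that

$$\sup_m\Big|a_NP(S_N=m)-f\Big(\frac{m-\rho_cN}{a_N}\Big)\Big|\to0.\tag{10}$$

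By (3) there is also a constant $L$ with the following property for large $y$. Every interval in $[y/2,2y]$ of length $h\ge Ly^\gamma$ has probability at least $c\,h\,y^{-1-\alpha}$.

Put $y_0=M-\rho_cN$ and $y_i=y_{i-1}-q_i$. We require

$$Ly_{i-1}^\gamma\le y_i\le2Ly_{i-1}^\gamma\quad(1\le i<k),\qquad0\le y_k\le L'a_N,$$

where $L'$ is a large constant. For $i<k$, both $y_i$ and $q_{i+1}$ are then of order $N^{\gamma^i}$. The last interval is long enough because $\gamma^k\le\kappa$. Multiplying the successive conditional probabilities, we find that these conditions hold with probability at least

$$c\,a_N\,N^{-1-\alpha(1+\gamma+\dots+\gamma^{k-1})}.$$

By (10), the other $N-k$ boxes hold exactly $\rho_cN+y_k$ balls with probability at least $c/a_N$. We may also require all of them to be smaller than $q_k$. This removes at most $CN^{1-\alpha\gamma^{k-1}}/a_N=o(1/a_N)$ of the probability. Different placements of the $k$ boxes now give disjoint events, and so

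$$Z(N,M)\ge c\,N^{-\alpha-H}.\tag{11}$$

**The single box.** Fix $\epsilon>0$ and a small $\eta>0$. For $n\le N<2n$ put $K=n^{1-\eta}$.

Suppose that $S_N=M$ and $q_{(1)}\le(1-\epsilon)x$. Then either two boxes hold at least $K$ balls each, or $R-\rho_cN\ge\epsilon x$. By (4), the second event has probability at most $3\exp(-cn^\eta)$.

By (10), the first event occurs together with $S_N=M$ with probability at most $Cn^2K^{-2\alpha}/a_n$. Dividing by (11) gives

$$P_{N,M}\big(q_{(1)}\le(1-\epsilon)x\big)\le Cn^{H-(\alpha-2+\kappa)+2\alpha\eta}.$$

This proves the last claim of (B). Notice that $H=0$ for $\gamma\le\kappa$, and that $\alpha-2+\kappa>0$.

On a ray we can do better. By (5), the *sum* of these joint probabilities over $n\le N<2n$ is at most $Cn^2K^{-2\alpha}$. Therefore

$$\frac1n\sum_{n\le N<2n}P_{N,M_N}\big(q_{(1)}\le(1-\epsilon)x\big)\le Cn^{H-(\alpha-1)+2\alpha\eta}.$$

If $H<\alpha-1$, the right-hand side tends to zero for small $\eta$. The bounded non-negative sequence $\langle(1-q_{(1)}/x)^+\rangle_{N,M_N}$ then tends to zero in Cesàro mean, and hence along a set of density one. This is the first claim of (B).

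**Sharpness.** Suppose that $H>\alpha-1$. Start again from $q^{-\beta}$. On each block $[2^l,2^{l+1})$, move the mass of every $q$ down to the nearest multiple of $2^{\lfloor\gamma l\rfloor}$. Make an exception for the blocks in which $l$ is a factorial, and leave those unchanged. After normalisation these weights obey (3).

Let $l$ be a large factorial and put $X=2^l$. Consider the sizes on a ray for which $2.6X\le x\le3.4X$. They form a proportion bounded away from zero of all the sizes up to that point.

For every integer $y\in[2.5X,3.5X]$, two given boxes lie in $[X,2X)$ and have sum $y$ with probability at least $cX^{1-2\beta}$. With probability tending to one, the other boxes are all smaller than $X$ and hold $\rho_cN+o(X)$ balls. Summing over the positions of the pair gives

$$Z(N,M)\ge c\,X^{1-2\alpha}.\tag{12}$$

A single box would force the event $\mathcal S=\{q_{(1)}\ge2X,\ q_{(2)}<X\}$ to have probability tending to one. On $\mathcal S\cap\{S_N=M\}$, every box with at least $X^\kappa$ balls lies in one of the rounded blocks.

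Put $v_0=1$, $v_i=\gamma v_{i-1}-2\eta$ and $K_i=X^{v_i}$. Choose $\eta>0$ so small that $v_{k-1}>\kappa$ and

$$\eta'=\sum_{i=1}^{k-1}(\alpha v_i-1)-(\alpha-1)>0 .$$

There are two possibilities on $\mathcal S$.

The first is that $q_{(i+1)}\ge K_i$ for all $0\le i<k$. Among $O(X)$ independent boxes, this has probability at most

$$C\prod_{i<k}X^{1-\alpha v_i}=CX^{2-2\alpha-\eta'}.$$

By (5) and (12), its probabilities under $P_{N,M_N}$, summed over our sizes, total $O(X^{1-\eta'})$.

Otherwise there is a first index $1\le i<k$ with $q_{(i+1)}<K_i$. The $i$ largest boxes hold at least $K_{i-1}$ balls each. They are therefore all multiples of a fixed power of two $u_i$, where

$$K_iX^{2\eta}/4\le u_i\le X^\gamma .$$

By (4), the other boxes hold $\rho_cN$ balls to within $K_iX^\eta$, outside an event of probability $3\exp(-X^\eta)$. That event is negligible in comparison with (12). Outside it, $x$ must lie within $K_iX^\eta+1$ of a multiple of $u_i$. This happens for only $O(X^{1-\eta})$ of our sizes.

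Thus the average of $P_{N,M_N}(\mathcal S)$ over these sizes tends to zero. There cannot be a single box at almost all sizes, and the proof of (B) is complete.

The function $H$ is non-decreasing, vanishes for $\gamma\le\kappa$ and diverges as $\gamma\to1$. There is therefore one critical value $\gamma_c(\beta)$. For $\beta=4$, the case studied numerically in [1], it solves $3\gamma+3\gamma^2=4$:

$$\gamma_c=\frac{\sqrt{57}-3}{6}\approx0.758 .$$

## Discussion

The tail (2) does not determine the condensate. It is compatible with two equal boxes, with Poisson–Dirichlet proportions, and with no macroscopic box at all. Each of these can hold at almost all sizes and at every supercritical density, for weights which do not depend on the size.

The exact constraint in (1) is essential. If one conditions only on $S_N\ge M$, the tail (2) does produce one big jump [15]. That a regular tail need not control local probabilities is familiar from the strong renewal theorem [16]. Here the failure affects almost every value of the sum.

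Number-theoretic weights were suggested in [1], namely $q^{-\beta}$ restricted to integers which are not divisible by any $k$-th power larger than one. These weights vanish infinitely often, so theorems for smooth weights do not apply to them. The number of such integers below $y$ is $y/\zeta(k)+O(y^{1/k})$. Partial summation gives (3) with $\gamma=1/k\le\kappa$. By (B), they condense into a single box at all sizes, for every $k\ge2$ and $\beta>2$.

The vertex orders of a branched polymer are distributed as the occupation numbers on the ray $M=2N-1$ [1, Appendix A]. All three results therefore apply to the singular vertices when $\rho_c<2$. This inequality can be arranged in both of our constructions by increasing the weight at $q=1$, which does not affect the proofs. Since the weights in (A) are positive, they also define a zero-range process with the stated condensate.

We have not decided the borderline case $H(\gamma)=\alpha-1$. Nor do we claim that the condition in (B) for convergence at all sizes is the best possible.

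## Appendix A

In this appendix we prove (C), using the standard method of truncation and exponential tilting. The statement is an analogue of the theorem of Foss and Korshunov [17] that, for every heavy-tailed law on the half-line, the lower limit of $P(S_2>y)/P(q_1>y)$ equals two. Our choice of scales is in the spirit of Pólya peaks.

**The scales.** Fix $0<\epsilon<\delta/10$, and define $\theta(K)>0$ by

$$\sum_{q\le K}q\,p(q)\big(e^{\theta(K)q}-1\big)=\epsilon.\tag{13}$$

This function is non-increasing. It tends to zero, because the radius of convergence is one. Also $K\theta(K)\to\infty$. Indeed, if $\theta(K)$ is replaced by $C/K$, the left-hand side of (13) tends to zero by dominated convergence.

Put $K=(1+\epsilon)^j$ and $K'=(1+\epsilon)K$. Write $\theta=\theta(K)$ and $\theta'=\theta(K')=(1-\Delta_j)\theta$. We claim that along some infinite set of $j$,

$$\Delta_j>0,\qquad\Delta_j^{-1}e^{-\Delta_j\theta K/2}\to0.\tag{14}$$

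If $\limsup\Delta_j>0$, this follows from $\theta K\to\infty$. Otherwise $\log\theta=o(j)$, so that eventually $\theta K\ge(1+\epsilon)^{j/2}$. Since $\theta\to0$, the series $\sum\Delta_j$ diverges. Hence $\Delta_j\ge j^{-2}$ infinitely often, and (14) follows again.

The left-hand side of (13) is convex in $\theta$ and vanishes at zero. Comparing (13) at $K$ and $K'$ therefore gives

$$\sum_{K<q\le K'}p(q)e^{\theta'q}\ge\epsilon\Delta_j/K'.\tag{15}$$

For $0\le t\le\theta$, let $P_t$ be the law of independent boxes with distribution $p(q)e^{tq}/F_t$ on $q\le K$, where $F_t$ is the normalising constant. By (13) and $\theta\to0$, we have $F_t\to1$ uniformly in $t$. These distributions tend pointwise to $p$, and their means are eventually at most $\rho_c+2\epsilon$.

Up to the common factor $F_{\theta'}^Ne^{-\theta'M_N}$, the weight of the configurations with no box above $K$ is

$$B_N=P_{\theta'}(S_N=M_N).$$

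Up to the same factor, the weight of those with exactly one box above $K$, lying in $(K,K']$, is

$$A_N=\frac N{F_{\theta'}}\sum_{K<q\le K'}p(q)e^{\theta'q}\,P_{\theta'}(S_{N-1}=M_N-q).$$

Thus $P_{N,M_N}(q_{(1)}\le K)\le B_N/A_N$. We compare the sums of $A_N$ and $B_N$ over a range of sizes.

**The lower bound.** Fix an integer $\ell$ such that $Z(\ell,m)>0$ whenever $|m-\rho\ell|\le b+2\rho$. Every large $\ell$ has this property. To see this, take $q_*>\rho$ with $p(q_*)>0$. All large integers are sums of numbers $q-1$ with $p(q)>0$. So $m-\ell$ is a multiple of $q_*-1$ plus a bounded number of such terms. This uses fewer than $\ell$ boxes, and we put one ball in each of the rest.

Now put

$$n_-=\Big\lfloor\frac K{\delta+3\epsilon}\Big\rfloor,\qquad n_+=\Big\lceil\frac{K'}{\delta-8\epsilon}\Big\rceil,\qquad\mathcal I=[n_-,\ n_++\ell+1].$$

Choose $L$ with $\sum_{q>L}q\,p(q)\le\epsilon$. Consider the first $n$ boxes under $P_{\theta'}$, where $n=n_\pm$.

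By Chebyshev's inequality, those with $q\le L$ hold between $(\rho_c-2\epsilon)n$ and $(\rho_c+\epsilon)n$ balls with probability tending to one. By (13), the mean content of the others is at most $(2\epsilon+o(1))n$. By Markov's inequality, they hold at most $7\epsilon n$ balls with probability at least $2/3$.

Hence, with probability at least $1/2$, the walk $W_n=\rho n-S_n$ satisfies $W_{n_-}<K$ and $W_{n_+}\ge K'$.

Fix $q\in(K,K']$, and let $T$ be the first time from $n_-$ onwards at which $W_T\ge q$. The upward steps of $W$ are smaller than $\rho$. So with probability at least $1/2$ we have $T\le n_+$ and $q\le W_T<q+\rho$.

Put $N=T+\ell+1$. The event $S_{N-1}=M_N-q$ then asks the next $\ell$ boxes to have a prescribed sum within $b+2\rho$ of $\rho\ell$. By the choice of $\ell$, its conditional probability is bounded below, uniformly for large $j$. Together with (15), this gives

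$$\sum_{N\in\mathcal I}A_N\ge c\,\Delta_j.\tag{16}$$

**The upper bound.** The derivative of $\log F_t$ is the mean under $P_t$. Therefore

$$B_N\le P_\theta(S_N=M_N)\exp\big\{-\Delta_j\theta\,[M_N-(\rho_c+2\epsilon)N]\big\}.$$

For $N\in\mathcal I$ and large $j$, the square bracket is at least $K/2$. Applying (5) to $P_\theta$, we find

$$\sum_{N\in\mathcal I}B_N\le Ce^{-\Delta_j\theta K/2}.\tag{17}$$

By (14), (16) and (17), we can choose $N\in\mathcal I$ for infinitely many $j$ so that $A_N>0$ and $B_N/A_N\to0$. Along these sizes $q_{(1)}>K$ with probability tending to one, and

$$\liminf\frac Kx\ge\frac{\delta-8\epsilon}{(1+\epsilon)\delta}.$$

A diagonal choice as $\epsilon\to0$ proves (C).

## References

[1] P. Bialas, Z. Burda and D. Johnston, Nucl. Phys. B 493 (1997) 505.

[2] M. R. Evans and T. Hanney, J. Phys. A 38 (2005) R195.

[3] S. Janson, Probab. Surveys 9 (2012) 103.

[4] I. Jeon, P. March and B. Pittel, Ann. Probab. 28 (2000) 1162.

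[5] S. Grosskinsky, G. M. Schütz and H. Spohn, J. Stat. Phys. 113 (2003) 389.

[6] I. Armendáriz and M. Loulakis, Probab. Theory Relat. Fields 145 (2009) 175.

[7] I. Kortchemski, *Limit theorems for conditioned non-generic Galton–Watson trees*, arXiv:1205.3145.

[8] I. Kortchemski and L. Vetter, *Condensation in subcritical Cauchy Bienaymé trees*, arXiv:2503.07530.

[9] I. Armendáriz, S. Grosskinsky and M. Loulakis, *Zero-range condensation at criticality*, arXiv:0912.1793.

[10] S. Kim, *Condensation criteria and fluctuation laws for zero-range measures with vanishing rates*, arXiv:2612.50802.

[11] Y. Schwarzkopf, M. R. Evans and D. Mukamel, *Zero-range processes with multiple condensates: statics and dynamics*, arXiv:0801.4501.

[12] P. Chleboun, S. Gabriel and S. Grosskinsky, *Poisson–Dirichlet asymptotics in condensing particle systems*, Electron. J. Probab. 27 (2022).

[13] N. G. de Bruijn, *On number systems*, Nieuw Arch. Wisk. (3) 4 (1956) 15.

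[14] I. A. Ibragimov and Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

[15] I. Armendáriz and M. Loulakis, Stochastic Process. Appl. 121 (2011) 1138.

[16] F. Caravenna and R. Doney, *Local large deviations and the strong renewal theorem*, Electron. J. Probab. 24 (2019).

[17] S. Foss and D. Korshunov, Ann. Probab. 35 (2007) 366.
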